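\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\refset}{\noindent \hangindent=10pt \hangafter=1}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\head}[1]{\vspace{0.4cm}\noindent #1}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\begin{document}

\begin{center}
{\Large Superlinear Lower Bounds for Sample Compression} \\
{\Large Based on First Consistent Concepts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Summary}
\end{center}

Sample compression schemes that consult a concept class through a fixed linear order are investigated.
The best known scheme for general classes of VC dimension $d$ is of this kind.
It works with an arbitrary order and retains $O(d^2\log^2 d)$ examples.
It is proved that no scheme of this kind attains the linear size predicted by the sample compression conjecture.
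Finite ordered classes are constructed for which $d^{9/8}$ examples are necessary, up to a logarithmic factor,
whenever the prediction at a point is determined by the ordered trace of the class on that point and the retained points.
If only the first concepts consistent with labeled subsamples are used, then $d^2$ examples are necessary, up to a logarithmic factor.
Both bounds allow unlimited side information and arbitrary aggregation rules.
The conjecture for unrestricted schemes remains open.

\section{\normalsize Introduction}

We study how many examples must be retained from a labeled sample when the remaining labels are recovered by means of a fixed ordering of the concepts.

Let $\cX$ be a finite set and let $\cC\subset\{0,1\}^{\cX}$ be a concept class of VC dimension $d$.
A sample is the restriction of a concept to a subset of $\cX$.
A compression scheme maps each sample to a message, which consists of the examples on a subset $W$ of the sample and some side information.
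From the message it reconstructs a function that agrees with the whole sample (Littlestone and Warmuth, 1986).
The sample compression conjecture of Floyd and Warmuth (1995) asserts that messages of size $O(d)$ suffice.

Suppose that $\cC$ is linearly ordered.
For each labeling of $W$ realized by $\cC$, take the first concept that realizes it.
These concepts form the {\it pool} of $W$.
For $V\subset W$, let $c_V$ be the first concept that agrees with the sample on $V$.
It belongs to the pool of $W$.
For $x\in\cX$, write down the pairs
\[
(c|_W,\,c(x)) \qquad (c\in\cC)
\]
in the order of $\cC$, and keep only the first occurrence of each pair.
We call the resulting sequence the {\it view} of $x$ over $W$.
It records which labelings of $W$ and $x$ are realizable, and in which order they are first realized.
In particular, it determines the value at $x$ of every member of the pool.

A scheme is called {\it local} if the reconstructed value at $x$ is determined by the message and the view of $x$ over $W$.
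It is called a {\it subsample scheme} if this value is determined by the message and the values $c_V(x)$ $(V\subset W)$.
Every subsample scheme is local.
We impose no bound on the side information and no restriction on the way the values are combined.

First, we show that subsample schemes can require $\Omega(d^2/\log^2 d)$ retained examples.
Next, we show that local schemes can require
\[
\Omega\bigl(d^{9/8}/(\log d)^{27/8}\bigr)
\]
retained examples.
In both cases we construct one sample such that, for every smaller $W$, the scheme cannot distinguish some positive example from some negative example.

The general upper bounds for sample compression are obtained by voting.
Freund (1995) used boosting to retain $O(d\log n)$ examples from a sample of size $n$.
Moran and Yehudayoff (2016) obtained the bound $2^{O(d)}$.
These schemes take a majority over the outputs of a consistent learner on subsamples.
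They are subsample schemes when the learner returns the first consistent concept.

The closest earlier work is Cai et al.\ (2026), where the pool was introduced and the bound $O(d^2\log^2 d)$ was proved.
Their reconstruction is a weighted majority over the pool, with weights specified by the message, and the order on $\cC$ is arbitrary.
Hence their scheme is local.
It is natural to ask whether a better choice of the retained points, or a better use of the pool, yields the conjectured linear size.
Theorem 2 below answers this question in the negative.

Several lower bounds are known under other restrictions.
P\'alv\"olgyi and Tardos (2020) showed that unlabeled schemes can require more than $d$ points.
Chase et al.\ (2024) showed that embedding into extremal classes can increase the dimension exponentially.
Hanneke and Shaeiri (2026a) refuted the linear bound for stable schemes.
For proper schemes, the optimal size is $2^{\Theta(d)}$ by Chernikov (2026) and Hanneke and Shaeiri (2026b).
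These results do not apply to the scheme of Cai et al.\ (2026), which is not required to be stable or proper and uses no embedding.

In section 2, we construct the domain and prove the bound for subsample schemes.
In section 3, we prove the bound for local schemes.
In section 4, we discuss the scope of the results.

\section{\normalsize Schemes based on labeled subsamples}

In this section, we construct a finite domain in which every small set of points has a ``successor'', and we apply it to subsample schemes.

Throughout the paper, $k$ is a sufficiently large integer, logarithms are to base 2, and implied constants are absolute.
We use the following form of the Chernoff bound.
If $Z$ is a sum of independent indicators and $y\ge 6\,\mathrm{E}Z$, then
\begin{align}
\Pr(Z\ge y)\le (e\,\mathrm{E}Z/y)^y\le 2^{-y}. \label{chernoff}
\end{align}

Let $\tau\ge0$ be an integer and put $K=(2k)^{\tau+1}$.
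Fix a tournament on a set $I$ of $4^K$ vertices in which every set of at most $K$ vertices is beaten by a common vertex.
Such a tournament exists by the argument of Erd\H{o}s (1963).
Indeed, a random tournament fails with probability at most $\binom{4^K}{K}(1-2^{-K})^{4^K-K}<1$.

A {\it type} $t$ consists of a vertex $v(t)\in I$ and sets
\[
P_0(t)\subset P_1(t)\subset\cdots\subset P_\tau(t)\subset I, \qquad |P_h(t)|\le(2k)^{h+1},
\]
such that $v(t)$ beats every member of $P_\tau(t)$.
Let $\cT$ be the set of all types, and let $\cU$ be the family of all sets of at most $k+1$ types.
Since $|\cT|\le |I|\,(|I|+1)^{(\tau+1)K}$, we have
\[
\log\log|\cU|=O((\tau+1)\log k).
\]

\head{Lemma 1.}
For every set $U$ of at most $k$ types, there exists a type $u\notin U$ such that
\[
v(t)\in P_0(u), \qquad P_h(t)\subset P_{h+1}(u) \qquad (t\in U,\ 0\le h<\tau).
\]

\head{Proof.}
Put $P_0(u)=\{v(t)\mid t\in U\}$ and $P_{h+1}(u)=P_0(u)\cup\bigcup_{t\in U}P_h(t)$.
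These sets are nested, and $|P_{h+1}(u)|\le k+k(2k)^{h+1}\le(2k)^{h+2}$.
Let $v(u)$ be a vertex that beats every member of $P_\tau(u)$.
Then $v(u)\notin P_0(u)$, and hence $u\notin U$.
\qed

\vspace{0.4cm}
We fix one such $u$ for each $U$ and call it the {\it successor} of $U$.

Our concepts depend on threshold vectors $\theta\in(0,1]^{\cT}$.
In each of the two constructions, we specify when $\theta$ is {\it good} for a set $U\in\cU$, and we verify the following condition.

\head{Condition G.}
For every $U\in\cU$, a uniformly distributed $\theta$ is good for $U$ outside an event of probability at most $1/(6(k+2))$.

\head{Lemma 2.}
Under Condition G, there exist vectors $\theta_1,\ldots,\theta_A$, each with distinct coordinates, such that $\log A=O((\tau+1)\log k)$ and the following holds.
For any $k+1$ members of $\cU$, some $\theta_a$ is good for all of them.

\head{Proof.}
Put $B=\lceil\log|\cU|\rceil+1$ and $A=(k+2)B$, and draw the vectors independently.
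By \eqref{chernoff}, the probability that at least $B$ of them are not good for a given $U$ is at most $2^{-B}$.
Thus, with probability at least $1/2$, every $U\in\cU$ excludes fewer than $B$ vectors.
Then $k+1$ sets exclude fewer than $A$ vectors in total.
The coordinates are distinct almost surely.
\qed

\vspace{0.4cm}
We call the indices $a=1,\ldots,A$ {\it voters}, and we say that $a$ is good for $U$ if $\theta_a$ is.

The domain is
\[
\cX=\cT\times\cU\times\{+,-\}.
\]
The sample consists of all of $\cX$, labeled by the concept $c^*$ that equals $1$ exactly at the points with sign $+$.
A {\it rule} is a map $f:\cT\to\{+,-,0\}$.
A voter $a$ and a rule $f$ define the concept
\begin{align}
c_{a,f}(t,U',\xi)=
\begin{cases}
1, & \text{if $a$ is good for $U'$ and } f(t)=\xi,\\
0, & \text{otherwise.}
\end{cases}\label{concept}
\end{align}
Each class below is specified by a finite list of such concepts, followed by $c^*$.
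A concept may occur several times in the list.
The class is ordered by first occurrence.

Let $W\subset\cX$ with $|W|\le k$.
Let $U$ be the set of first coordinates of the points of $W$, and let $u$ be its successor.
We put
\begin{align}
U^+=U\cup\{u\}, \qquad x^+=(u,U^+,+), \qquad x^-=(u,U^+,-). \label{pair}
\end{align}
The points $x^+$ and $x^-$ have different labels in the sample.
By Lemma 2, some voter is good for $U^+$ and for the second coordinates of all points of $W$.
We call such a voter {\it suitable} for $W$.

\head{Theorem 1.}
For every sufficiently large $k$, there exists a finite ordered class of VC dimension $O(\sqrt{k}\log k)$ with a sample that has the following property.
For every set $W$ of at most $k$ sample points, there are two sample points with different labels at which all the concepts $c_V$ $(V\subset W)$ vanish.
Consequently, subsample schemes for ordered classes of VC dimension at most $d$ can require $\Omega(d^2/\log^2d)$ retained examples.

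\head{Proof.}
We take $\tau=0$.
We say that $t$ {\it follows} $y$ if $v(y)\in P_0(t)$.
In this case $v(t)$ beats $v(y)$.
Hence no type follows itself, and no two types follow each other.
A {\it chain} for $\theta$ is a possibly empty sequence of types $y_1,y_2,\ldots$ such that $\theta(y_1)>\theta(y_2)>\cdots$ and each term follows all earlier terms.

Put $J=\lceil4\sqrt{k+1}\,\rceil$.
We call $\theta$ good for $U'$ if $U'$ contains no chain of length $J$.
A set of $J$ types has at most one ordering in which each term follows all earlier terms.
Thus, the probability that $\theta$ is not good is at most
\[
\binom{k+1}{J}\frac1{J!}\le\left(\frac{e^2(k+1)}{J^2}\right)^J\le2^{-J},
\]
and Condition G holds.

Given a voter $a$ and a chain for $\theta_a$ of length less than $J$, define a rule $f$ as follows.
Put $f(t)=+$ if there exists $j$ such that $t$ follows $y_1,\ldots,y_{j-1}$, does not follow $y_j$, and satisfies $\theta_a(t)\le\theta_a(y_j)$.
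Otherwise put $f(t)=0$.
We list the corresponding concepts by increasing $a$.
For fixed $a$, we list them in the lexicographic order of $(\theta_a(y_1),\theta_a(y_2),\ldots)$, where a chain precedes its extensions.

Fix $V\subset W$, and let $R\subset U$ be the set of types of the positive examples in $V$.
For a voter $a$ that is good for $U^+$, define the {\it greedy chain} as follows.
Let $y_j$ maximize $\theta_a$ among the members of $R$ that follow $y_1,\ldots,y_{j-1}$, and stop when there is no such member.
This is a chain in $U$, so its length is less than $J$.

The rule of the greedy chain equals $+$ on $R$.
Indeed, each $t\in R$ fails to follow some $y_j$, and for the first such $j$ the type $t$ was a candidate for $y_j$.
No earlier chain of the same voter has this property.
Such a chain begins with $y_1,\ldots,y_{j-1}$ for some $j$, and then it either stops or continues with a type whose threshold is less than $\theta_a(y_j)$.
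In both cases its rule vanishes at $y_j\in R$.

The greedy chain of a suitable voter gives a concept that agrees with $c^*$ on $V$.
Therefore, the first occurrence of $c_V$ in the list is given by some voter $a$ and some chain.
If $a$ is not good for $U^+$, then $c_V(x^\pm)=0$ by \eqref{concept}.
If $a$ is good for $U^+$, then the chain is the greedy chain by the preceding paragraph.
Since $u$ follows every member of $U$, we again have $c_V(x^\pm)=0$.

It remains to bound the VC dimension.
Fix $n$ points of $\cX$.
A term $y_j$ affects their labels only through the position of $\theta_a(y_j)$ among their thresholds and through the set of their types that follow $y_j$.
There are at most $n+1$ possibilities for the former and $2kn+1$ for the latter.
Hence the class has at most
\[
1+AJ\{(n+1)(2kn+1)\}^J
\]
patterns on these points.
This is less than $2^n$ when $n$ is a sufficiently large constant multiple of $\sqrt{k}\log k$.
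\qed

\vspace{0.4cm}
The following examples illustrate the definitions and the role of the tournament.

\head{Example 1.}
Let $\cX=\{1,\ldots,n\}$, and let $\cC$ consist of the final segments of $\cX$ in any order.
If the sample has a positive example, retain the smallest one, say $w$.
The pair $(c(w),c(x))=(1,0)$ occurs in the view of $x$ if and only if $x<w$.
Thus, one retained example suffices for a local scheme.
\qed

\head{Example 2.}
Let $\cC$ consist of the initial segments of the positive integers, ordered by inclusion, and let all examples be positive.
For every finite nonempty $W$, all members of the pool vanish at $\max W+1$.
This gives no lower bound for finite samples, because the largest sample point can be retained.
Lemma 1 replaces the map $W\mapsto\max W+1$ by a successor map on a finite set.
\qed

\section{\normalsize Local schemes and pools of representatives}

In this section, we prove the lower bound for all local schemes.

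The argument of Theorem 1 is not sufficient for this purpose.
The pool contains a representative of every realizable labeling of $W$, including the labelings that disagree with the sample.
We construct a class in which every concept that is nonzero at the successor can be replaced by an earlier concept with exactly the same pattern on $W$.
The replacement must have a description of bounded length, although it may be repeated many times.

We put
\[
\ell=\lceil\log(k+1)\rceil, \qquad r=\lfloor k^{1/9}/\ell^2\rfloor, \qquad \tau=2r\ell, \qquad \eta=3/r^2,
\]
\[
z_j=(2r+1-j)\eta \quad (1\le j\le r+1), \qquad
s=\lceil C_0\,r\,k^{2/3}\ell^4\rceil, \qquad D=\lceil36(k+1)/r\rceil+s,
\]
where the constant $C_0$ is chosen in Lemma 4.
Thus $z_1=6/r$, $z_{r+1}=3/r$, and $z_j=z_{j+1}+\eta$.
For large $k$, we have $2\le r$, $r^2\le k$, $r+2\le s$, and $D\le k$.

A {\it signature} is a subset $\sigma$ of $I$ with at most $\ell$ elements.
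For a type $t$, put $w_t(\sigma)=2^{-h}$ if $h$ is the least index with $\sigma\subset P_h(t)$.
Put $w_t(\sigma)=0$ if there is no such index.
For each $t$, at most $Q=(K+1)^\ell$ signatures have positive weight, and
\begin{align}
\log Q=O(r\ell^3), \qquad \log A=O(r\ell^2), \label{sizes}
\end{align}
where $A$ is the number of voters in Lemma 2.

\head{Lemma 3.}
\begin{itemize}
\item[1)] For every set $E$ of at most $k$ types, there exists a signature $\sigma(E)\subset\{v(t)\mid t\in E\}$ such that $w_t(\sigma(E))=0$ for all $t\in E$.
\item[2)] Let $u$ be the successor of $U$. Then $w_u(\sigma(E))=1$ for every $E\subset U$, and
\[
w_t(\sigma)\le2w_u(\sigma)+2^{-\tau}
\]
for every $t\in U$ and every signature $\sigma$.
\end{itemize}

\head{Proof.}
1) In the tournament induced on $\{v(t)\mid t\in E\}$, choose a vertex that beats at least half of the others.
Delete it together with the vertices that it beats, and repeat.
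At most $\log(k+1)$ vertices are chosen, and we let $\sigma(E)$ be the set of them.
For each $t\in E$, some $y\in\sigma(E)$ equals $v(t)$ or beats $v(t)$.
Then $y\notin P_\tau(t)$, and hence $w_t(\sigma(E))=0$.
For $E=\emptyset$, we take $\sigma(E)=\emptyset$.

2) The first assertion holds because $\sigma(E)\subset P_0(u)$.
If $w_t(\sigma)=2^{-h}$ with $h<\tau$, then $\sigma\subset P_{h+1}(u)$, and $w_t(\sigma)\le2w_u(\sigma)$.
In all other cases, $w_t(\sigma)\le2^{-\tau}$.
\qed

\vspace{0.4cm}
A {\it mask} is a sequence $m=(m_1,\ldots,m_r)$ of nonnegative functions on the set of signatures.
We write
\[
|m|=\sum_{i,\sigma}m_i(\sigma), \qquad
G^m_j(t)=\sum_{i\le j}\sum_\sigma m_i(\sigma)w_t(\sigma), \qquad
L_{U}(m)=\sum_{i,\sigma}m_i(\sigma)\max_{t\in U}w_t(\sigma),
\]
where $G^m_0=0$.
The quantity $L_U(m)$ is analogous to the total sensitivity of Langberg and Schulman (2010).

We call $\theta$ good for $U\in\cU$ if every mask $m$ with $L_U(m)\le4$ satisfies
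\begin{align}
&\#\{t\in U\mid \theta(t)\le G^m_r(t)\le\theta(t)+z_1\}\le D, \label{band}\\
&\#\{t\in U\mid \theta(t)=G^m_j(t)\text{ or }\theta(t)=G^m_r(t)-z_j\text{ for some }1\le j\le r\}\le s. \label{tight}
\end{align}

\head{Lemma 4.}
If $C_0$ is a sufficiently large constant, then Condition G holds.

\head{Proof.}
We use the sampling argument of Maurey (see Pisier, 1981).
Fix a nonempty $U\in\cU$.
Put $\varepsilon=k^{-1/3}$, $q=\lceil24k^{2/3}\ell\rceil$, and $M(\sigma)=\max_{t\in U}w_t(\sigma)$.
For $1\le i\le r$ and $M(\sigma)>0$, define an array $g^{i,\sigma}$, indexed by $1\le j\le r$ and $t\in U$, by
\[
g^{i,\sigma}_j(t)=
\begin{cases}
4w_t(\sigma)/M(\sigma), & j\ge i,\\
0, & j<i.
\end{cases}
\]
Its entries lie in $[0,4]$.
Let $\mathcal{N}$ be the set of all averages of $q$ arrays, each of which is either zero or of this form.
The set $\mathcal{N}$ does not depend on $\theta$, and \eqref{sizes} gives
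\[
\log|\mathcal{N}|\le q\log\{r(k+1)Q+1\}=O(r\,k^{2/3}\ell^4).
\]
We choose $C_0$ so that $s\ge\log|\mathcal{N}|+\log\{12(k+2)\}$ and $s\ge24r\varepsilon(k+1)$.

Suppose that $L_U(m)\le4$.
Consider the random array that equals $g^{i,\sigma}$ with probability $m_i(\sigma)M(\sigma)/4$, and is zero with the remaining probability.
Its mean is $(G^m_j(t))$.
By the inequality of Hoeffding (1963), the average of $q$ independent copies deviates from the mean by more than $\varepsilon$ in a given entry with probability at most
\[
2\exp(-q\varepsilon^2/8)\le2e^{-3\ell}<\frac{1}{r(k+1)}.
\]
Hence some $g\in\mathcal{N}$ is within $\varepsilon$ of $(G^m_j(t))$ in every entry.

Now fix $g\in\mathcal{N}$, and let $\theta$ be uniformly distributed.
Let $Z_1$ be the number of $t\in U$ such that
\[
g_r(t)-z_1-\varepsilon\le\theta(t)\le g_r(t)+\varepsilon.
\]
Let $Z_2$ be the number of $t\in U$ such that $\theta(t)$ is within $\varepsilon$ of one of the $2r$ numbers $g_j(t)$ and $g_r(t)-z_j$ $(1\le j\le r)$.
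Both are sums of independent indicators, and
\[
\mathrm{E}Z_1\le(k+1)(6/r+2\varepsilon)\le D/6, \qquad
\mathrm{E}Z_2\le4r\varepsilon(k+1)\le s/6.
\]
By \eqref{chernoff}, the inequalities $Z_1\le D$ and $Z_2\le s$ hold for all $g\in\mathcal{N}$ outside an event of probability at most $2|\mathcal{N}|2^{-s}\le1/(6(k+2))$.
These inequalities imply \eqref{band} and \eqref{tight}.
\qed

\vspace{0.4cm}
We fix the voters given by Lemma 2 and define the class.
Consider a tuple
\[
\Gamma=(a;\,E_1,\ldots,E_r;\,b_1,\ldots,b_r;\,Y).
\]
Here $a$ is a voter, $E_1,\ldots,E_r$ are disjoint sets of types whose union $E$ has at most $D$ elements, $b_1,\ldots,b_r$ are integers in $[0,r^2]$, and $Y\subset\cT$.
The {\it height} $N(\Gamma)$ is the integer whose digits in base $k+1$, starting from the most significant one, are
\[
b_1,\ D-|E_1|,\ b_2,\ D-|E_2|,\ \ldots,\ b_r,\ D-|E_r|.
\]
Thus $N(\Gamma)<(k+1)^{2r}\le2^\tau$.
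We put $\sigma_j=\sigma(E_1\cup\cdots\cup E_{j-1})$.

We call $\Gamma$ a {\it configuration} if there exists a mask $m$ such that
\begin{itemize}
\item[(C1)] $m$ has at most $4s$ nonzero entries, and $|m|\le N(\Gamma)$;
\item[(C2)] $Y=\{t\in\cT\mid G^m_r(t)<\theta_a(t)\}$;
\item[(C3)] $G^m_{j-1}(t)\le\theta_a(t)\le G^m_j(t)=G^m_r(t)\le\theta_a(t)+z_j$ for every $j$ and every $t\in E_j$;
\item[(C4)] $m_j(\sigma_j)\ge b_j\eta$ for every $j$.
\end{itemize}
There are finitely many configurations.
By (C2) and (C3), the sets $E$ and $Y$ are disjoint.

A {\it code} is a pair $(\Gamma,\varphi)$ of a configuration and a map $\varphi:E\to\{+,-\}$.
Its rule equals $\varphi$ on $E$, equals $+$ on $Y$, and vanishes elsewhere.
Its concept is given by \eqref{concept}.
Taking $m=0$, $E=\emptyset$, and $b_1=\cdots=b_r=0$, we see that every voter has a code whose rule is identically $+$.

We list the configurations by increasing $a$, and for fixed $a$ by decreasing height, with ties broken arbitrarily.
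The codes of one configuration are listed consecutively, in the lexicographic order of $\varphi$ with respect to a fixed ordering of $\cT$.
The concept $c^*$ is placed last.
Let $\cC$ be the resulting ordered class.

The next lemma is the main step of the proof.

\head{Lemma 5.}
Let $U$ be a set of at most $k$ types, let $u$ be its successor, and put $U^+=U\cup\{u\}$.
Let $(\Gamma,\varphi)$ be a code with rule $f$ whose voter $a$ is good for $U^+$.
\begin{itemize}
\item[1)] If $E\not\subset U$, then there exists a code with voter $a$ and larger height whose rule agrees with $f$ outside $E\setminus U$.
\item[2)] If $E\subset U$ and $u\in Y$, then there exists a code with voter $a$ and larger height whose rule agrees with $f$ on $U^+$.
\end{itemize}

\head{Proof.}
Let $m$ be a mask satisfying (C1)--(C4) for $\Gamma$, and write $\theta=\theta_a$.

1) Let $j$ be the least index with $E_j\not\subset U$.
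Replace every $E_i$ by $E_i\cap U$, replace $b_i$ by $0$ for $i>j$, and restrict $\varphi$ to $E\cap U$.
The digit $D-|E_j|$ increases and the preceding digits are unchanged, so the height increases.
The signatures $\sigma_1,\ldots,\sigma_j$ are unchanged.
Hence the same mask satisfies (C1)--(C4), and the rule changes only on $E\setminus U$.

\vspace{0.3cm}
2) Since $u\in Y$, we have $G^m_r(u)<\theta(u)\le1$.
By Lemma 3 and (C1),
\begin{align}
L_{U^+}(m)\le2G^m_r(u)+2^{-\tau}|m|<3. \label{load}
\end{align}
Moreover, $w_u(\sigma_i)=1$ for every $i$ because $E\subset U$.
Thus (C4) gives $b_i\eta<1$, and hence $b_i+1\le r^2$ for every $i$.

We claim that there exists $j$ such that
\begin{align}
G^m_r(t)\le\theta(t)+z_{j+1} \qquad (t\in E_j). \label{free}
\end{align}
Otherwise, for every $j$ there is $t_j\in E_j\subset U$ that violates this inequality.
Then (C3) gives
\[
\sum_\sigma m_j(\sigma)w_{t_j}(\sigma)=G^m_j(t_j)-G^m_{j-1}(t_j)>z_{j+1}\ge3/r.
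\]
Summing over $j$ yields $L_{U^+}(m)>3$, which contradicts \eqref{load}.
We fix $j$ satisfying \eqref{free}.

We merge the components $j,\ldots,r$ of $m$ and add mass $\eta$ at $\sigma_j$.
That is, we define
\[
m'_i=m_i \quad (i<j), \qquad m'_j=m_j+\cdots+m_r+\eta\,\delta_{\sigma_j}, \qquad m'_i=0 \quad (i>j),
\]
where $\delta_{\sigma_j}$ is the indicator of $\sigma_j$.
Put $b'_i=b_i$ for $i<j$, $b'_j=b_j+1$, and $b'_i=0$ for $i>j$.
Let
\[
R=\{t\in U^+\mid f(t)\ne0\}\setminus(E_1\cup\cdots\cup E_{j-1}).
\]
Define $i(t)=i$ for $t\in E_i$ with $i<j$, and $i(t)=j$ for $t\in R$.

Let $\Pi$ be the set of masks $\mu$ that vanish outside the support of $m'$ and satisfy
\begin{align}
&G^\mu_{i(t)-1}(t)\le\theta(t), \quad G^\mu_r(t)\le\theta(t)+z_{i(t)} && (t\in U^+,\ f(t)\ne0), \label{p1}\\
&G^\mu_r(t)\ge\theta(t) && (t\in U^+\setminus Y), \label{p2}\\
&\mu_i(\sigma_i)\ge b'_i\eta && (1\le i\le j), \label{p3}\\
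&|\mu|\le N(\Gamma)+1, \quad L_{U^+}(\mu)\le4. \label{p4}
\end{align}

We check that $m'\in\Pi$.
Note that $G^{m'}_i=G^m_i$ for $i<j$, and $G^{m'}_r(t)=G^m_r(t)+\eta\,w_t(\sigma_j)$.
If $t\in E_i$ with $i<j$, then $w_t(\sigma_j)=0$ by Lemma 3.
Thus \eqref{p1} follows from (C3), and we also have
\begin{align}
G^{m'}_i(t)=G^{m'}_r(t) \qquad (t\in E_i,\ i<j). \label{same}
\end{align}
If $t\in R$, then either $t\in Y$ or $t\in E_i$ for some $i\ge j$.
In both cases, (C2), (C3), and \eqref{free} give
\[
G^m_{j-1}(t)\le\theta(t), \qquad G^m_r(t)\le\theta(t)+z_{j+1}.
\]
Since $z_j=z_{j+1}+\eta$, we obtain \eqref{p1}.
The conditions \eqref{p2} and \eqref{p3} follow from (C2) and (C4).
The condition \eqref{p4} follows from (C1), \eqref{load}, and $\eta\le1$.

Hence $\Pi$ is a nonempty bounded polytope.
Let $\mu$ be one of its vertices.
The number of nonzero entries of $\mu$ is at most the number of constraints among \eqref{p1}--\eqref{p4} that hold with equality.
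Since $a$ is good for $U^+$ and $L_{U^+}(\mu)\le4$, the bound \eqref{tight} applies to $\mu$.
Also $G^\mu_0(t)=0<\theta(t)$.
Therefore, at most $s$ types have an equality in \eqref{p1} or \eqref{p2}, and each type has at most three such constraints.
It follows that $\mu$ has at most $3s+r+2\le4s$ nonzero entries.

We now put
\[
E'_i=E_i \quad (i<j), \qquad E'_j=\{t\in R\mid G^\mu_r(t)\ge\theta(t)\}, \qquad E'_i=\emptyset \quad (i>j),
\]
and $Y'=\{t\in\cT\mid G^\mu_r(t)<\theta(t)\}$.
Let $E'$ be the union of the sets $E'_i$.
Every $t\in E'$ lies in $U^+$ and satisfies $\theta(t)\le G^\mu_r(t)\le\theta(t)+z_1$.
Thus $|E'|\le D$ by \eqref{band}.
Put $\Gamma'=(a;E'_1,\ldots,E'_r;b'_1,\ldots,b'_r;Y')$.
Its digit $b'_j$ exceeds $b_j$ and its preceding digits are those of $\Gamma$, so $N(\Gamma')\ge N(\Gamma)+1$.

The mask $\mu$ satisfies (C1), (C2), and (C4) for $\Gamma'$.
The inequalities in (C3) follow from \eqref{p1}, \eqref{p2}, and the definition of $E'_j$, once the equality $G^\mu_i(t)=G^\mu_r(t)$ for $t\in E'_i$ is established.
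For $i=j$, this equality holds because $\mu_{j+1}=\cdots=\mu_r=0$.
For $i<j$, it follows from \eqref{same}, because $\mu$ vanishes outside the support of $m'$.
Hence $\Gamma'$ is a configuration.

By \eqref{p2}, we have $E\subset E'$.
Extend $\varphi$ to $E'$ by the value $+$.
The new rule agrees with $f$ on $E$.
A type in $U^+\cap Y$ belongs to $R$, so it lies in $Y'$ or in $E'_j\setminus E$, and it keeps the value $+$.
A type in $U^+$ with $f(t)=0$ is not in $E'$, and it is not in $Y'$ by \eqref{p2}.
Therefore, the new rule agrees with $f$ on $U^+$.
\qed

\head{Theorem 2.}
For every sufficiently large $k$, there exists a finite ordered class of VC dimension $O(k^{8/9}\log^3k)$ with a sample that has the following property.
For every set $W$ of at most $k$ sample points, there are two sample points with different labels such that
\begin{itemize}
\item[1)] every member of the pool of $W$ vanishes at both points, and
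\item[2)] the two points have the same view over $W$.
\end{itemize}
Consequently, local schemes for ordered classes of VC dimension at most $d$ can require $\Omega(d^{9/8}/(\log d)^{27/8})$ retained examples.

\head{Proof.}
We use the class $\cC$ defined above and the points $x^\pm$ in \eqref{pair}.
An entry of the list with concept $c$ is said to have {\it state} $+$, $-$, or $0$ according as $(c(x^+),c(x^-))$ equals $(1,0)$, $(0,1)$, or $(0,0)$.
These are the only possibilities.
A code has nonzero state if and only if its voter is good for $U^+$ and $u\in E\cup Y$.

A suitable voter has a code whose rule is identically $+$.
This code agrees with $c^*$ on $W\cup\{x^+,x^-\}$.
Thus, the last entry of the list is never the first entry with a given pattern on $W$, or with a given pattern and state.

Consider a code with nonzero state.
If $u\in Y$, then $u\notin E$.
One of the two parts of Lemma 5 applies and gives an earlier code with the same voter and the same rule on $U^+$.
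This code has the same pattern on $W$ and the same state.
If $u\in E$, then $E\not\subset U$, and part 1) of Lemma 5 gives an earlier code with the same pattern on $W$.
We have thus obtained the following facts for every realizable pattern $\pi$ on $W$.
\begin{itemize}
\item[(i)] The first entry with pattern $\pi$ is a code with state $0$.
\item[(ii)] The first entry with pattern $\pi$ and a given nonzero state, if there is one, is a code with $u\in E$ whose voter is good for $U^+$.
\end{itemize}
Fact (i) proves 1).

We next prove 2).
By (i), the pair $(\pi,0)$ first occurs at the same code for $x^+$ and for $x^-$.
Call a configuration {\it active} if its voter is good for $U^+$ and $u\in E$.
By (ii), the pair $(\pi,1)$, if it occurs, first occurs in an active configuration, both for $x^+$ and for $x^-$.

Changing $\varphi(u)$ from $+$ to $-$ is a bijection between the codes of state $+$ and the codes of state $-$ in active configurations.
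It preserves the configuration.
It preserves the pattern on $W$ because $u\notin U$.
It preserves the order because the maps $\varphi$ are ordered lexicographically.
Hence the pairs $(\pi,1)$ that occur are the same for $x^+$ and $x^-$.
They first occur in the same configurations and in the same relative order.

Finally, no code of an active configuration has state $0$.
Thus, the first occurrences of two pairs $(\pi,0)$ and $(\pi',1)$ lie in different configurations.
Their order is that of these configurations, which is the same for $x^+$ and $x^-$.
Therefore, the two views coincide.

It remains to bound the VC dimension.
Fix $n$ points of $\cX$.
The pattern of a code on these points is determined by its voter, the restriction of $(E,\varphi)$ to their types, and the restriction of $Y$ to their types.
There are $A$ voters and at most $(2n+1)^D$ restrictions of $(E,\varphi)$.

For a fixed voter, the set $Y$ depends only on the function $m_1+\cdots+m_r$, which has at most $4s$ nonzero values.
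At most $nQ$ signatures have positive weight on one of the $n$ types.
Thus, there are at most $(nQ+1)^{4s}$ choices for the relevant part of its support.
For each choice, membership in $Y$ is given by $n$ affine inequalities in at most $4s$ real variables.
These have at most $\sum_{i\le4s}\binom ni\le(n+1)^{4s}$ truth patterns, by the standard count of regions of a hyperplane arrangement.
Hence $\cC$ has at most
\[
1+A\,(2n+1)^D\,(nQ+1)^{4s}\,(n+1)^{4s}
\]
patterns on the $n$ points.
For $n\le k$, by \eqref{sizes}, the logarithm of this number is
\[
O(r\ell^2+D\ell+s\,r\ell^3)=O\left(\frac{k\ell}{r}+r^2k^{2/3}\ell^7\right)=O(k^{8/9}\ell^3).
\]
Therefore, no set is shattered whose size is a sufficiently large constant multiple of $k^{8/9}\ell^3$.

For a given large $d$, take $k=\lfloor c\,d^{9/8}/(\log d)^{27/8}\rfloor$ with a small constant $c>0$.
Then the VC dimension is at most $d$.
A local scheme that retains at most $k$ examples assigns the same value to $x^+$ and $x^-$, whatever its side information is.
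Hence it does not reconstruct the sample.
\qed

\section{\normalsize Discussions}

Let $\kappa(d)$ be the least $k$ such that every finite ordered class of VC dimension at most $d$ has a local scheme retaining at most $k$ examples.
Theorem 2 and the scheme of Cai et al.\ (2026) give
\[
c\,\frac{d^{9/8}}{(\log d)^{27/8}}\le\kappa(d)\le C\,d^2\log^2d
\]
for large $d$, where $c$ and $C$ are positive constants.
Thus $\kappa(d)$ is neither linear nor linear up to logarithmic factors.

The key property in Cai et al.\ (2026) is that some distribution on the pool has error at most $1/4$ at every sample point.
Part 1) of Theorem 2 shows that, for the sizes considered there, every member of the pool errs at one common sample point.
Part 2) shows that it does not help to add the query point to $W$ and examine all realizable labelings in their order.

Our results do not refute the sample compression conjecture.
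The order is part of the construction, and the hard sample becomes trivial if $c^*$ is moved to the first position.
What they show is that a general scheme of linear size must either choose its order according to the class, or use information about the query point that is not contained in its view.
A counterexample to the conjecture would have to exclude both possibilities, and we have not obtained one.

We also do not know the exponent of $\kappa(d)$.
In Theorem 2, the exceptional types contribute about $k/r$ to the VC dimension, and the mask contributes about $r^2k^{2/3}$.
The factor $k^{2/3}$ is the cost of preserving the pattern on $W$ exactly at each replacement.
A shorter description of the mask would improve the exponent $9/8$.
Theorem 1 shows that the exponent $2$ is attained when only correctly labeled subsamples are available to the reconstruction.

\vspace{0.5cm}
\begin{center}
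References
\end{center}

{\small

\refset
Cai, Y., Gupta, V., Jiang, Y., Liaw, C., Mehta, A., Moran, S., Velegkas, G., Wang, D., and Warmuth, M.~K. (2026).
Near-quadratic sample compression for all VC classes. arXiv:2611.25011.

\refset
Chase, Z., Chornomaz, B., Hanneke, S., Moran, S., and Yehudayoff, A. (2024).
Dual VC dimension obstructs sample compression by embeddings.
{\it Proceedings of the 37th Conference on Learning Theory}.

\refset
Chernikov, A. (2026). Proper sample compression schemes for VC classes. arXiv:2611.40502.

\refset
Erd\H{o}s, P. (1963). On a problem in graph theory. {\it Mathematical Gazette}, {\bf 47}, 220--223.

\refset
Floyd, S. and Warmuth, M. (1995). Sample compression, learnability, and the Vapnik--Chervonenkis dimension.
{\it Machine Learning}, {\bf 21}, 269--304.

\refset
Freund, Y. (1995). Boosting a weak learning algorithm by majority.
{\it Information and Computation}, {\bf 121}, 256--285.

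\refset
Hanneke, S. and Shaeiri, A. (2026a). Refuting the RTD, NCTD, and stable sample compression conjectures. arXiv:2612.23478.

\refset
Hanneke, S. and Shaeiri, A. (2026b). Proper sample compression requires exponential size. arXiv:2612.44200.

\refset
Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables.
{\it Journal of the American Statistical Association}, {\bf 58}, 13--30.

\refset
Langberg, M. and Schulman, L.~J. (2010). Universal $\varepsilon$-approximators for integrals.
{\it Proceedings of the 21st ACM-SIAM Symposium on Discrete Algorithms}, 598--607.

\refset
Littlestone, N. and Warmuth, M.~K. (1986). Relating data compression and learnability.
Technical report, University of California, Santa Cruz.

\refset
Moran, S. and Yehudayoff, A. (2016). Sample compression schemes for VC classes.
{\it Journal of the ACM}, {\bf 63}, Article 21.

\refset
P\'alv\"olgyi, D. and Tardos, G. (2020). Unlabeled compression schemes exceeding the VC-dimension.
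{\it Discrete Applied Mathematics}, {\bf 276}, 102--107.

\refset
Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B.~Maurey.
{\it S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Expos\'e V, \'Ecole Polytechnique, Palaiseau.

}
\end{document}
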